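# Competitive exclusion on all tree-shaped river networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species compete on a river network of patches and differ only in their diffusion rates $d_i$ and drift rates $q_i$. For Y-shaped networks, Yan and Chen proved that species 2 excludes species 1 if $d_2\le d_1$, $q_2/d_2\le q_1/d_1$ and the species are not identical. They left open whether the faster diffuser wins when the drift rates are equal. We prove exclusion on every finite rooted tree, with $d_2\le d_1$ weakened to $q_2\le q_1$. In particular, the faster diffuser wins. On each tree, this parameter region is the largest one valid for all growth rates. We also show that the slower diffuser can win if the river splits downstream.

## 1. Introduction

### 1.1 The model

Let $T$ be a finite tree with at least two vertices, called patches, rooted at the downstream end $o$. For $x\ne o$, let $p(x)$ be the neighbour of $x$ on the path to $o$; we call $x$ a child of $p(x)$. Let $|x|$ be the distance from $x$ to $o$.

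Fix weights $c_x>0$ for $x\neq o$, and $c_o\ge0$. Species $i=1,2$ has parameters $d_i,q_i>0$. Its individuals move from $x$ to $p(x)$ at rate $c_x(d_i+q_i)$, move from $p(x)$ to $x$ at rate $c_xd_i$, and are lost from $o$ at rate $c_oq_i$. Write $L_i=d_iD+q_iQ$ for the resulting movement matrix. We study nonnegative solutions of

$$
\dot u_x=(L_1u)_x+u_x\,g_x(u_x+v_x),\qquad 
\dot v_x=(L_2v)_x+v_x\,g_x(u_x+v_x),\qquad x\in T. \tag{1}
$$

Here $g_x\in C^1[0,\infty)$, $g_x'<0$, and $g_x(r)=0$ for a common $r>0$.

The **standard model** is the case
$$c_x=1\ \ (x\ne o),\qquad c_o=0,\qquad g_x(N)=r-N .$$
On a Y-shaped tree this is exactly the model of Yan and Chen [8].

Let $u^*$ and $v^*$ be the equilibria that each species approaches in the absence of the other (see (P2) below). Each is either positive or zero. In the standard model both are positive.

For fixed $(d_1,q_1)$, put
$$
\mathcal R=\Big\{(d,q)\in(0,\infty)^2:\ q\le q_1,\ \frac qd\le\frac{q_1}{d_1}\Big\}\setminus\{(d_1,q_1)\},
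\qquad \mathcal S=\mathcal R\cap\{d\le d_1\}.
$$
Thus $\mathcal S$ is a triangle, and $\mathcal R$ is its union with the half-strip $\{d>d_1,\ 0<q\le q_1\}$.

### 1.2 Previous results

To our knowledge, the best results for the standard model are the following.

* On a path, $(0,v^*)$ is globally asymptotically stable for $(d_2,q_2)\in\mathcal R$ (Chen, Liu and Wu [1]).
* On their three-patch networks with equal drift rates, Jiang, Lam and Lou [4] showed that faster diffusion is selected.
* On a Y-shaped tree, $(0,v^*)$ is globally asymptotically stable for $(d_2,q_2)\in\mathcal S$ (Yan and Chen [8, Theorem 4.6]).

Related work treats heterogeneous three-patch networks [3, 5], paths with varying drift [2], and the continuous unbranched river [6, 10].

The set $\mathcal S$ contains no point with $q_2=q_1$. Yan and Chen state as open whether the faster diffuser wins on a Y-shaped tree when $q_1=q_2$. They also record a conjecture of Jiang, Lam and Lou [4]: the faster diffuser should win whenever the drift is not divergence free, that is, whenever drift inflow and outflow differ at some patch.

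### 1.3 New results

**Theorem 1.** *Let $T$ be any finite rooted tree with at least two patches, and let $(d_2,q_2)\in\mathcal R$. Assume at least one of the following:*

* **(A)** *$c_{p(x)}\le c_x$ for every $x\ne o$;*
* **(B)** *$d_2\le d_1$.*

*Then (1) has no positive equilibrium, and every solution with $v(0)\neq0$ converges to $(0,v^*)$. If $u^*\ne0$, then $v^*\neq0$ and $(u^*,0)$ is linearly unstable. If $v^*\ne0$, then $(0,v^*)$ is linearly stable.*

The standard model satisfies (A). So Theorem 1 extends the theorem of Yan and Chen from Y-shaped trees to all trees, and from $\mathcal S$ to $\mathcal R$. Taking $q_1=q_2$ answers their question: **on every rooted tree the faster diffuser excludes the slower one.** The statements in which $u$ wins follow by exchanging the species.

Condition (A) also covers unit weights with any outflow $c_o\in[0,1]$, including free flow into a lake. Under (B) the weights and the outflow are arbitrary.

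The region $\mathcal R$ is optimal on each individual tree.

**Theorem 2.** *Consider the standard model on any finite rooted tree with at least two patches.*

1. *If $q_2>q_1$, then $(u^*,0)$ is linearly stable for all large $r$.*
2. *If $q_2/d_2>q_1/d_1$, then $(u^*,0)$ is linearly stable for all small $r>0$.*

*Consequently, $(0,v^*)$ is globally asymptotically stable for every $r>0$ if and only if $(d_2,q_2)\in\mathcal R$.*

The standard model makes sense on any connected directed graph: individuals move along each arc at rate $d_i+q_i$ and against it at rate $d_i$. In this generality the conclusion can reverse.

**Theorem 3.** *Consider the standard model on a finite simple directed graph without directed cycles. Suppose that every patch can be reached by a directed path from a patch $0$, that the only arc leaving $0$ is $0\to1$, and that at least three arcs leave $1$. Let $q_1=q_2=q$ with $0<q<r$. Then there is $\delta>0$ such that, for $0<d_2<d_1<\delta$, every solution with $v(0)\ne0$ converges to $(0,v^*)$.*

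The smallest example is the five-patch delta with arcs $0\to1$, $1\to2$, $1\to3$, $1\to4$. Its drift is not divergence free, since patch $0$ has outflow but no inflow. So the conjecture, in the form stated in [8, Section 1], is true for all rooted trees and false for general networks.

**Method.** We work with the net fluxes of the two species, as in [1, 8, 10]. Lemma 5 extends the sign propagation in [8, Lemma 4.1], and the idea of cutting a link in Section 4 comes from [8, Lemma 3.2]. The new ingredient is a number $\theta_x$ at each patch, used to compare the two fluxes leaving that patch. With this choice, a strict inequality on one link forces a strict inequality on a further link. This cannot continue indefinitely in a finite tree.

## 2. Preliminaries

Vector inequalities and products are taken componentwise, and $w\gg0$ means that all entries of $w$ are positive. We write $g(w)=(g_x(w_x))_x$. For a matrix $A$ and a vector $m$, we write $A+m$ for $A+\operatorname{diag}(m)$. The largest real part of an eigenvalue of $A$ is $s(A)$.

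We use three standard facts. They also apply to the networks of Theorem 3.

**(P1)** If $A$ is irreducible with nonnegative off-diagonal entries, then $s(A)$ is a simple eigenvalue with positive left and right eigenvectors, called Perron vectors. No other eigenvalue has a positive eigenvector.

**(P2)** Consider the single-species system $\dot w=L_iw+g(w)w$. If $s(L_i+g(0))\le0$, all nonnegative solutions tend to $0$. Otherwise there is a unique positive equilibrium, and it attracts all nonzero nonnegative solutions.

This is the threshold theorem for irreducible, cooperative, strictly sublinear systems with bounded solutions [9]. Solutions are bounded because $s(L_i)\le0$, so that large multiples of a Perron vector of $L_i$ are supersolutions. The attracting equilibria for $i=1,2$ are $u^*$ and $v^*$. By comparison, every solution of (1) satisfies
$$\limsup_{t\to\infty}u(t)\le u^*,\qquad \limsup_{t\to\infty}v(t)\le v^*. \tag{2}$$

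**(P3)** The flow of (1) preserves the competitive order: if $u\le\tilde u$ and $v\ge \tilde v$ initially, then the same holds later. If $\dot u\ge0\ge\dot v$ initially, then $u$ is nondecreasing, $v$ is nonincreasing, and the solution converges to an equilibrium. The same holds with $u$ and $v$ exchanged. A species that is nonzero initially is positive in every patch for $t>0$. See [7, Chapters 3 and 4].

When $v^*\gg0$, the Jacobian at $(0,v^*)$ is block triangular. Its $v$-block maps $v^*$ to the negative vector $g'(v^*)(v^*)^2$, so that block is stable. Linear stability of $(0,v^*)$ is therefore decided by the sign of $s(L_1+g(v^*))$. Likewise, that of $(u^*,0)$ is decided by the sign of $s(L_2+g(u^*))$.

Put $\alpha_i=q_i/d_i$ and $\rho_i=1+\alpha_i$. Then $(d_2,q_2)\in\mathcal R$ means
$$q_2\le q_1,\qquad \alpha_2\le\alpha_1,\qquad\text{with at least one inequality strict.}\tag{3}$$

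For $y=p(x)$, define the fluxes from $x$ to $y$ by
$$
\begin{aligned}
F_{xy}&=d_1(\rho_1u_x-u_y)=q_1u_x+d_1(u_x-u_y),\\
G_{xy}&=d_2(\rho_2v_x-v_y)=q_2v_x+d_2(v_x-v_y).
\end{aligned}\tag{4}
$$
Set $F_{yx}=-F_{xy}$, $G_{yx}=-G_{xy}$ and $c_{xy}=c_{yx}=c_x$. Put $\beta_o=c_o$, and $\beta_x=0$ for $x\ne o$. Then
$$
(L_1u)_x=-\sum_{y\sim x}c_{xy}F_{xy}-\beta_xq_1u_x,\qquad
(L_2v)_x=-\sum_{y\sim x}c_{xy}G_{xy}-\beta_xq_2v_x .
$$
By (4), a species with positive flux from a patch to one of its children has strictly smaller density at the child.

## 3. The key proposition

The following statement treats both semi-trivial equilibria and the main case of coexistence together.

**Proposition 4.** *Assume the hypotheses of Theorem 1, and let $(a,b)\in\{(1,0),(0,1),(1,1)\}$. There are no vectors $u,v\gg0$ such that, with $N=au+bv$ and $m=g(N)$:*

* *(i) $(L_1+m)u\ge0$, with equality if $a=1$;*
* *(ii) $(L_2+m)v\le0$, with equality if $b=1$;*
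* *(iii) if $a=b=1$, then $F_{xy}G_{xy}>0$ on every link.*

Throughout this section, suppose that such $u,v$ exist. Conditions (i) and (ii) read
$$
\sum_{y\sim x}c_{xy}F_{xy}\le(m_x-\beta_xq_1)u_x,\qquad
\sum_{y\sim x}c_{xy}G_{xy}\ge(m_x-\beta_xq_2)v_x. \tag{5}
$$
Note that $m_x$ has the sign of $r-N_x$.

### 3.1 Patches below carrying capacity

Call $u$ *counted* if $a=1$, and $v$ *counted* if $b=1$. A counted species satisfies (5) with equality. On each link, the fluxes of the counted species have the same sign.

An ordered pair of neighbours $(x,y)$ is a **descent** if $N_y<r$ and every counted species has positive flux from $x$ to $y$ and density at $y$ at most its density at $x$.

**Lemma 5.** *There is no descent $(x,y)$ in which $y$ is a child of $x$. Under (A) there is no descent at all.*

*Proof.* We use the following observation, which follows from the last sentence of Section 2.

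$(*)$ If $N_y<r$ and a counted species has positive flux from $y$ to a child $z$, then $(y,z)$ is a descent.

Suppose there is a descent $(x,y)$ with $x=p(y)$, and choose one with $|y|$ maximal. Since $m_y>0$ and $\beta_y=0$, the total weighted flux of a counted species out of $y$ is positive. Its flux from $y$ to $x$ is negative, so its flux to some child of $y$ is positive. By $(*)$, this contradicts maximality.

Now assume (A). Suppose there is a descent $(x,y)$, so that $y=p(x)$, and choose one with $|y|$ minimal. Let $w,H,d,q$ be the density, flux and parameters of any counted species. By $(*)$ and the first part, $H_{zy}\ge0$ for every child $z$ of $y$. Also
$$H_{xy}=qw_x+d(w_x-w_y)\ge qw_y.$$
Therefore
$$
m_yw_y+\sum_{z:\,p(z)=y}c_zH_{zy}>c_xqw_y\ge c_yqw_y .
$$
If $y=o$, the left side equals $c_oqw_o$ by (5), a contradiction. Otherwise it equals $c_yH_{y,p(y)}$. Hence $H_{y,p(y)}>qw_y$, and (4) gives $w_{p(y)}<w_y$. This holds for every counted species, so $(y,p(y))$ is a descent. This contradicts minimality. ∎

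### 3.2 Comparing the two fluxes

Let $E_i:[0,\infty)\to[1,\infty)$ be the piecewise linear interpolation of the powers of $\rho_i$:
$$E_i(k+\xi)=\rho_i^k(1+\xi\alpha_i),\qquad k=0,1,2,\dots,\quad 0\le\xi\le1 .$$
It is continuous, strictly increasing and unbounded. On $(k,k+1)$ we have $d_iE_i'=q_i\rho_i^k$. Hence, using (3),
$$
E_i(h+1)=\rho_iE_i(h),\qquad E_2\le E_1,\qquad d_1E_1-d_2E_2\ \text{ is nondecreasing.}\tag{6}
$$

Put $M_x=\min\{N_x,r\}$. The function $h\mapsto au_x/E_1(h)+bv_x/E_2(h)$ decreases strictly from $N_x$ to $0$. Let $h_x\ge0$ be the unique point where it equals $M_x$, and define
$$
\bar u_x=\frac{u_x}{E_1(h_x)},\qquad \bar v_x=\frac{v_x}{E_2(h_x)},\qquad \theta_x=\frac{\bar v_x}{\bar u_x}.
$$
Since $a\bar u_x+b\bar v_x=M_x$, we have
$$
\bar u_x=\frac{M_x}{a+b\theta_x},\qquad \bar v_x=\frac{M_x\theta_x}{a+b\theta_x}.\tag{7}
$$
Since $E_2\le E_1$, and $h_x=0$ when $N_x\le r$, we also have
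$$
\theta_x\ge \frac{v_x}{u_x},\qquad\text{with equality if }N_x\le r.\tag{8}
$$

For each ordered pair of neighbours, set
$$J_{xy}=G_{xy}-\theta_xF_{xy}.$$
By (5),
$$
\sum_{y\sim x}c_{xy}J_{xy}\ \ge\ m_x(v_x-\theta_xu_x)+\beta_x(q_1\theta_xu_x-q_2v_x)\ \ge\ 0.\tag{9}
$$
Indeed, by (8), the first term vanishes if $N_x\le r$ and is a product of two nonpositive numbers otherwise. The second term is nonnegative by (8) and $q_2\le q_1$.

**Lemma 6.** *Let $x\sim y$, and suppose $J_{xy}\ge0$ and $J_{yx}\ge0$. Then $J_{xy}=J_{yx}=0$. If moreover $F_{xy}\ne0$, then $N_x\ge r$ and $N_y\ge r$.*

*Proof.* Write $F=F_{xy}$ and $G=G_{xy}$. The hypothesis says $\theta_xF\le G\le\theta_yF$. If $F=0$, then $G=0$ and we are done. Otherwise, by symmetry, we may assume $F>0$. Then $G>0$, and $\eta=G/F$ satisfies
$$\theta_x\le\eta\le\theta_y .$$

For $z\in\{x,y\}$ put $\gamma_z=M_z/(a+b\eta)$. The function $1/(a+b\theta)$ is nonincreasing in $\theta$, and $\theta/(a+b\theta)$ is nondecreasing. So (7) gives
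$$
\bar u_x\ge\gamma_x,\qquad \bar v_x\le\eta\gamma_x,\qquad \bar u_y\le\gamma_y,\qquad \bar v_y\ge\eta\gamma_y.\tag{10}
$$
Let $(\sigma,\tau)=(h_x+1,h_y)$ if $y=p(x)$, and $(\sigma,\tau)=(h_x,h_y+1)$ if $x=p(y)$. By (4) and (6),
$$F=d_1\big(\bar u_xE_1(\sigma)-\bar u_yE_1(\tau)\big),\qquad G=d_2\big(\bar v_xE_2(\sigma)-\bar v_yE_2(\tau)\big).$$
Define $\Phi_i=d_i\big(\gamma_xE_i(\sigma)-\gamma_yE_i(\tau)\big)$. Then (10) yields
$$
\Phi_1\le F=G/\eta\le\Phi_2,\qquad\text{and in particular }\Phi_2>0.\tag{11}
$$
There are three cases.

*Case 1: $M_x<M_y$.* Then $N_x<r$, so $h_x=0$. Also $\gamma_x<\gamma_y$, so $\Phi_2>0$ forces $\sigma>\tau$. Hence $\sigma=1$ and $0\le\tau<1$, which gives
$$\Phi_i=q_i\Big(\gamma_x-\tau\gamma_y-\frac{\gamma_y-\gamma_x}{\alpha_i}\Big).$$
Since $\Phi_2>0$, condition (3) implies $\Phi_1>\Phi_2$. This contradicts (11).

*Case 2: $M_y\le M_x$ and $M_y<r$.* Then $N_y<r$ and $N_y\le N_x$. By (8),
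$$\frac{v_x}{u_x}\le\eta\le\frac{v_y}{u_y}.\tag{12}$$
If $y$ were a child of $x$, then $F,G>0$ would make $(x,y)$ a descent, contrary to Lemma 5. So $y=p(x)$.

Under (B), we have $d_2\le d_1$ and $\rho_2\le\rho_1$, with at least one inequality strict. Then (12) gives the contradiction
$$0<G=d_2(\rho_2v_x-v_y)\le\eta d_2(\rho_2u_x-u_y)<\eta d_1(\rho_1u_x-u_y)=G.$$

Under (A), use the identity $u_z=N_z/(a+bv_z/u_z)$. Together with $N_y\le N_x$ and (12), it gives $u_y\le u_x$. By (4), (12) and $q_2\le q_1$,
$$d_2(v_x-v_y)=G-q_2v_x\ge\eta(F-q_1u_x)=\eta d_1(u_x-u_y)\ge0 .$$
Thus $(x,y)$ is a descent, contrary to Lemma 5.

*Case 3: $M_x=M_y=r$.* Then $\gamma_x=\gamma_y$, and $\Phi_2>0$ forces $\sigma>\tau$. The last property in (6) gives $\Phi_1\ge\Phi_2$. So both inequalities in the chain (11) are equalities, and hence so are all four in (10). Therefore $\theta_x=\eta=\theta_y$, which means $J_{xy}=J_{yx}=0$.

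Only Case 3 can occur, and in that case $N_x,N_y\ge r$. ∎

### 3.3 Proof of Proposition 4

Suppose $J_{xy}>0$ for some pair. Lemma 6 gives $J_{yx}<0$. By (9) at $y$, there is a neighbour $z\ne x$ of $y$ with $J_{yz}>0$. Repeating this produces an infinite walk that never reverses its last step. A finite tree has no such walk.

Thus all $J_{xy}\le0$, and (9) gives $J\equiv0$. Lemma 6 now applies to every link, so
$$F_{xy}\neq0\ \Longrightarrow\ N_x\ge r.\tag{13}$$

Put $w_x=\rho_1^{|x|}u_x$. By (4), $F_{xy}$ has the sign of $w_x-w_y$. Suppose $w$ is not constant. Choose a maximum point $x$ of $w$ that has a neighbour with a smaller value. Then $\sum_yc_{xy}F_{xy}>0$, so (5) gives $m_x>0$, that is, $N_x<r$. This contradicts (13).

Hence $F\equiv0$, and $J\equiv0$ gives $G\equiv0$. Let $x$ be a child of $o$. By (5), $m_o\ge0$ and $m_x\le0$, so $N_o\le r\le N_x$. But $u_o=\rho_1u_x$ and $v_o=\rho_2v_x$, so $N_o>N_x$. This contradiction proves the proposition. ∎

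## 4. Proof of Theorem 1

**Step 1: the semi-trivial equilibria.** We claim that
$$
u^*\gg0\ \Longrightarrow\ s(L_2+g(u^*))>0,\qquad
v^*\gg0\ \Longrightarrow\ s(L_1+g(v^*))<0.\tag{14}
$$
If the first implication fails, take $u=u^*$ and let $v$ be a right Perron vector of $L_2+g(u^*)$. This contradicts Proposition 4 with $(a,b)=(1,0)$. If the second fails, take $v=v^*$ and let $u$ be a right Perron vector of $L_1+g(v^*)$. This contradicts Proposition 4 with $(a,b)=(0,1)$. The assertions on linear stability follow.

**Step 2: there is no positive equilibrium.** Fix $d_i,q_i$. Suppose that some system satisfying the hypotheses has a positive equilibrium $(u,v)$, and choose one with the fewest patches. Then (5) holds with equality, with $m=g(u+v)$.

By Proposition 4, some link has $F_{xy}G_{xy}\le0$. Label its ends so that
$$F_{xy}\ge0\ge G_{xy}.$$
Delete this link, and let $T'$ be the component containing $x$.

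We may assume that $T'$ has at least two patches. Indeed, if $T'=\{x\}$, the equations at $x$ give
$$\beta_xq_1\le m_x\le\beta_xq_2\le\beta_xq_1.$$
So $F_{xy}=G_{xy}=0$, and we may exchange $x$ and $y$. If both components were single patches, we would have $F\equiv G\equiv0$, which the last paragraph of Section 3.3 rules out.

Root $T'$ at its patch $o'$ nearest to $o$. Keep the growth functions and the weights, except that we set $c_{o'}=0$ if $o'\ne o$. The system on $T'$ satisfies the hypotheses of Theorem 1. Let $L_i'$ be its movement matrices. The restrictions of $u,v$ to $T'$ satisfy
$$
L_1'u+g(u+v)u=c_{xy}F_{xy}e_x\ge0,\qquad L_2'v+g(u+v)v=c_{xy}G_{xy}e_x\le0,
$$
where $e_x$ is the unit vector at $x$.

By (P3), the solution $(u(t),v(t))$ on $T'$ starting from these restrictions converges to an equilibrium $(\hat u,\hat v)$ with $\hat u\gg0$, and $v(t)$ is nonincreasing. By minimality this equilibrium is not positive, so $\hat v=0$. Thus $\hat u$ is the positive single-species equilibrium on $T'$.

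By (14) on $T'$, we have $\lambda=s(L_2'+g(\hat u))>0$. Let $\psi$ be a corresponding left Perron vector. Since $u(t)+v(t)\to\hat u$, for large $t$ we get
$$\frac{d}{dt}\langle\psi,v(t)\rangle\ge\frac\lambda2\langle\psi,v(t)\rangle>0.$$
This contradicts the monotonicity of $v(t)$.

**Step 3: convergence.** If $u^*=v^*=0$, convergence follows from (2). Otherwise
$$\lambda=s(L_2+g(u^*))>0,$$
by (14) when $u^*\ne0$ and by (P2) when $u^*=0$. Let $\phi$ be a corresponding right Perron vector.

For $\kappa>0$, put $U=(1+\kappa)u^*$ if $u^*\neq0$. If $u^*=0$, let $U$ be $\kappa$ times a fixed right Perron vector of $L_1+g(0)$. In both cases $U\gg u^*$ and $L_1U+g(U)U\le0$. Fix $\kappa$ so small that $\lambda+g_x(U_x)-g_x(u^*_x)>0$ for all $x$.

For every small $\varepsilon>0$, the vector field at $(U,\varepsilon\phi)$ then satisfies $\dot u\le0\le\dot v$. By (P3), the solution starting there converges to an equilibrium with positive $v$-component. By Step 2 its $u$-component is zero. So this equilibrium is $(0,v^*)$, and $v^*\gg0$.

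Now take any solution with $v(0)\ne0$. By (2) and positivity, there are a time $t_0$ and a small $\varepsilon>0$ with $u(t_0)\le U$ and $v(t_0)\ge\varepsilon\phi$. Comparison gives $u(t)\to0$ and $\liminf v(t)\ge v^*$. With (2), this gives $v(t)\to v^*$. ∎

## 5. Proof of Theorem 2

Put $m=r\mathbf 1-u^*$ and $\lambda(r)=s(L_2+m)$. We must show $\lambda(r)<0$ in each regime. In the standard model, $D\mathbf 1=0$ and $\mathbf 1^{\mathsf T}L_i=0$.

**Large $r$, with $q_2>q_1$.** We have $u_x^*-r=(L_1u^*)_x/u_x^*$. This quotient is at most $(L_1\mathbf 1)_x$ at a maximum point of $u^*$, and at least $(L_1\mathbf 1)_x$ at a minimum point. So $u^*-r\mathbf 1$ is bounded uniformly in $r$. As $r\to\infty$, it follows that $u^*/r\to\mathbf 1$, and hence $m\to-L_1\mathbf 1=-q_1Q\mathbf 1$. Therefore
$$\lambda(r)\to s\big(B+(q_2-q_1)Q\big),\qquad B=d_2D+q_1Q-q_1\operatorname{diag}(Q\mathbf 1).$$

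Let $w_x=(1+q_1/d_2)^{|x|}$. The matrix $\operatorname{diag}(w)B$ is symmetric and $B\mathbf 1=0$, so $w^{\mathsf T}B=0$. Moreover, $(w^{\mathsf T}Q)_o=0$, and $(w^{\mathsf T}Q)_x=w_{p(x)}-w_x<0$ for $x\ne o$. So the row vector $w^{\mathsf T}(B+(q_2-q_1)Q)$ is nonpositive and nonzero. Pairing it with a right Perron vector of $B+(q_2-q_1)Q$ shows that the limit of $\lambda(r)$ is negative.

**Small $r$, with $\rho_2>\rho_1$.** Let $\pi$ and $\pi'$ be the probability vectors proportional to $\rho_1^{-|x|}$ and $\rho_2^{-|x|}$. They span the kernels of $L_1$ and $L_2$, respectively.

The vector $z=u^*/r$ satisfies $L_1z+rz(\mathbf 1-z)=0$. Summing gives $\sum z_x=\sum z_x^2$. Hence $z$ is bounded and $\max_x z_x\ge1$. Every limit point of $z$ as $r\to0$ is therefore a nonzero element of $\ker L_1$ satisfying the same identity. So $z\to\pi/\langle\pi,\pi\rangle$.

Let $\phi$ be the right Perron vector of $L_2+m$ with sum $1$. Summing its equation gives $\lambda(r)=r\langle\mathbf 1-z,\phi\rangle$. Thus $\lambda(r)\to0$, $\phi\to\pi'$, and
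$$\frac{\lambda(r)}r\to1-\frac{\langle\pi,\pi'\rangle}{\langle\pi,\pi\rangle}.$$
Both $\pi_x$ and $R_x=\pi'_x/\pi_x$ are strictly decreasing functions of $|x|$. Consequently
$$\langle\pi,\pi'\rangle-\langle\pi,\pi\rangle=\frac12\sum_{x,y}\pi_x\pi_y(\pi_x-\pi_y)(R_x-R_y)>0,$$
and $\lambda(r)<0$ for small $r$.

**The equivalence.** Sufficiency of $(d_2,q_2)\in\mathcal R$ is Theorem 1. If $(d_2,q_2)\notin\mathcal R$, then either one of the two cases above applies, or $(d_2,q_2)=(d_1,q_1)$. In the latter case $(u^*/2,u^*/2)$ is a positive equilibrium. ∎

## 6. Proof of Theorem 3

Here $u^*,v^*\gg0$, because $s(L_i+rI)=r$. Step 3 of Section 4 does not use the tree structure. It therefore suffices to show, for small $d_1>d_2$, that $s(L_2+g(u^*))>0$ and that there is no positive equilibrium.

Suppose this fails along a sequence with $0<d_2<d_1\to0$. For each term, define $u,v,N$ as follows. If there is a positive equilibrium $(u,v)$, put $N=u+v$. Otherwise put $u=N=u^*$, and let $v$ be a right Perron vector of $L_2+g(u^*)$. In both cases, with $m=r\mathbf 1-N$,
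$$(L_1+m)u=0,\qquad (L_2+m)v=\lambda v,\qquad \lambda=s(L_2+m)\le0.$$

Summing the equilibrium equations gives $\sum_x N_x(r-N_x)=0$, so $N$ is bounded. Pass to a subsequence with $N\to n$. Both matrices $L_i+m$ converge to
$$A=qQ+\operatorname{diag}(r\mathbf 1-n),$$
and $An=0$.

By the assumptions on the graph, no arc enters $0$, and the only arc entering $1$ is $0\to1$. The equation for $u$ at patch $0$ is
$$m_0u_0=(d_1+q)u_0-d_1u_1.$$
Hence $m_0<d_1+q$, and $n_0\ge r-q>0$. Since $(An)_0=(r-q-n_0)n_0=0$, we get $n_0=r-q$, and row $0$ of $A$ vanishes.

For $x\ne0$ we have
$$A_{xx}n_x=-q\sum_{y\to x}n_y.$$
Order the patches so that every arc points forward. Induction along this order gives $n_x>0$ and $A_{xx}<0$ for all $x\neq0$. In this order $A$ is triangular. So $s(A)=0$ is a simple eigenvalue, with right eigenvector $n$ and left eigenvector $e_0$.

Let $k\ge3$ be the number of arcs leaving $1$. Then $n_1$ is the unique positive root of
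$$P(\xi)=qn_0+\xi(r-kq-\xi).$$
Since $P(0)>0$ and $P(n_0)=(2-k)qn_0<0$, we have $n_1<n_0$.

Put $\tilde v=v/\sum_xv_x$. Let $\psi$ be the left Perron vector of $L_1+m$ with sum $1$; its eigenvalue is $0$. Since $\lambda\to s(A)=0$ and the left and right kernels of $A$ are one-dimensional,
$$\tilde v\to \frac{n}{\sum_xn_x},\qquad \psi\to e_0.$$
Finally, $L_2-L_1=(d_2-d_1)D$, so
$$
\lambda\langle\psi,\tilde v\rangle=(d_2-d_1)\langle\psi,D\tilde v\rangle,
\qquad
\langle\psi,D\tilde v\rangle\to\frac{n_1-n_0}{\sum_xn_x}<0 .
$$
Since $d_2<d_1$, we get $\lambda>0$ far along the sequence. This contradicts $\lambda\le0$. ∎
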